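\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\title{Multi-experiment identifiability of ODEs\\ with random effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
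In a population study, the parameters of an ODE model vary between the experiments: each patient or cell draws its own values, usually from a log-normal distribution. Examples show that this variation can make a non-identifiable model identifiable. When does it do so?

For polynomial models, we prove that two log-normal populations have the same distribution of outputs only if a monomial change of parameters turns one into the other. This holds for all means and covariances, for two different models, and even if each experiment is measured only once. For rational models with positive denominators and continuously measured outputs, we prove the same for almost all populations.

It follows that global identifiability of these mixed-effects models is decidable and that local identifiability is a question of linear algebra. If every parameter has a random effect, then scaling symmetries are the only obstruction to local identifiability. For example, every strongly connected linear compartment model is identifiable, up to a permutation of the rates, from one compartment.
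\end{abstract}

\section{Introduction}

A parameter of an ODE model is structurally identifiable if ideal data determine it, either uniquely (globally) or up to finitely many values (locally). For one experiment, there are algorithms for both properties~\cite{Sed,HOPY}. Repeating an experiment can reveal more parameters. Ovchinnikov, Pillay, Pogudin, and Scanlon described which functions of the parameters become identifiable in this way~\cite{allident} and determined, up to an error of one, how many experiments are needed~\cite{OPPS}.

That theory assumes that all experiments share the same parameter values. The assumption fails when the experiments are performed on different patients, animals, or cells. The standard framework in this situation is the \emph{nonlinear mixed-effects model}~\cite{Lav}. Some parameters are shared, and the others are drawn in each experiment from a log-normal distribution. The drawn values are not observed. The unknowns are the shared parameters and the mean and covariance of the logarithms of the random ones.

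Lavielle and Aarons~\cite{LA} showed on pharmacokinetic examples that a model can be identifiable from a population without being identifiable from an individual. Janz\'en, Jirstrand, Chappell, and Evans~\cite{J1,J2} proposed to study the moments of the Taylor coefficients of the output, or of the coefficients of an input-output equation, and carried this out for a number of models. Numerical approaches are developed in~\cite{Shivva,Browning,Cassidy}. Often each individual can be measured only once, which gives so-called snapshot data~\cite{Hasenauer}. For such data, recovery of the distribution of the initial state of a known linear system is studied in~\cite{Zeng}. To our knowledge, no general description of what a population reveals was available, and no decision procedure.

In this paper, we give such a description. We prove that:
\begin{itemize}
\item for polynomial models, the distribution of the output determines the output as a function of the standardized random effects, up to an orthogonal transformation, and snapshot data suffice for this (Theorem~\ref{thm:laurent});
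\item for rational models with positive denominators, such as those with Michaelis--Menten kinetics, almost every population is determined by its distribution of trajectories up to a monomial symmetry (Theorem~\ref{thm:positive});
\item local and global identifiability of these models are decidable, and local identifiability is equivalent to a linear independence condition (Theorem~\ref{thm:alg}).
\end{itemize}
In short, not observing the random effects costs only a finite ambiguity, apart from those effects that do not influence the output at all. For a single individual, testing for scaling symmetries~\cite{CdB} does not settle identifiability~\cite{VM}. When all parameters are log-normal, scalings that preserve the output turn out to be the only obstruction to local identifiability.

As in~\cite{J1,J2}, we start from the moments of the Taylor coefficients. Instead of solving finitely many moment equations, we study how the moments depend on their order. High moments of a sum of log-normal variables are governed by the terms of the largest variance, as are its tails~\cite{AR}. We show that the complete asymptotic expansion allows one to condition on such a term, which leads to an induction on the number of random effects. Rational functions can be bounded, so they require a different argument. It is based on the heat equations satisfied by Gaussian averages.

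Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:main} the main results. Section~\ref{sec:first} illustrates them on a small model. The two rigidity theorems are proved in Sections~\ref{sec:laurent} and~\ref{sec:positive}. Section~\ref{sec:alg} contains the algorithms and further examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Exponential sums}

For a vector $z$, we write $e^z$ for its coordinatewise exponential. A symmetric matrix \emph{vanishes on} a subspace if the corresponding bilinear form does. Equality of two symmetric matrices on a subspace is understood in the same way.

\begin{definition}[Exponential sums and positive fractions]
An \emph{exponential sum} on $\R^k$ is a finite sum $\sum_w c_we^{\ip wz}$ with $w\in\R^k$ and $c_w\in\R$. Its \emph{exponents} are the $w$ with $c_w\ne0$. A \emph{positive fraction} is a quotient of two exponential sums whose denominator is nonzero and has nonnegative coefficients. The numerator is arbitrary.
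\end{definition}

Positive fractions form an algebra closed under differentiation, and each of them is $O(e^{C|z|})$ for some $C$. If $\xi\sim N(0,\Omega)$, then $\E e^{\ip w\xi}=e^{w^T\Omega w/2}$.

\subsection{Populations and identifiability}

We consider models
\begin{equation}\label{eq:sigma}
\Sigma:\qquad x'=f(x,\mu,u),\qquad y=g(x,\mu,u),\qquad x(0)=x_0(\mu),
\end{equation}
where $f,g,x_0$ are tuples of real rational functions, $\mu\in\R_{>0}^\ell$ is the vector of parameters, and $u$ is a known analytic input. Unknown initial values are counted among the parameters. Let $Q$ be a common denominator of $f$ and $g$, and assume that $Q_0(\mu):=Q(x_0(\mu),\mu,u(0))$ is not identically zero. Then
\[
y(t;\mu)=\sum_{n\ge0}F_n(\mu)t^n,
\]
where the components of $F_n$ belong to $\R[\mu,x_0(\mu),1/Q_0(\mu)]$.

\begin{definition}[Classes of models]
The model $\Sigma$ is called
\begin{itemize}
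\item \emph{Laurent} if $x_0$ and $1/Q_0$ are Laurent polynomials in $\mu$;
\item \emph{positive} if $x_0$ and $1/Q_0$ can be written with denominators that have nonnegative coefficients.
\end{itemize}
\end{definition}

Laurent models are positive. They include all polynomial models, in particular mass-action and linear compartment models. Positive models also allow Michaelis--Menten terms, Hill terms with integer exponents, and logit-normal parameters $\mu_i/(1+\mu_i)$.

\begin{definition}[Populations and their data]
A \emph{population} is a model together with a Gaussian distribution, possibly degenerate, of $\log\mu$. Its \emph{trajectory law} is the distribution of the germ of $y$ at $t=0$, that is, of the sequence $(F_n(\mu))_{n\ge0}$. If the solution exists on $[0,t]$ for all $\mu$, then the \emph{snapshot law} at time $t$ is the distribution of the vector $y(t;\mu)$.
\end{definition}

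These are the laws that an unlimited number of independent noise-free experiments reveals. In the first case each experiment is measured continuously, and in the second it is measured once.

\begin{definition}[Mixed-effects model and identifiability]\label{def:mixed}
Write $\mu=(\beta,\rho)$, where $\beta=e^b$ consists of $\ell-d$ shared parameters and $\log\rho\sim N(m,\Omega)$ in $\R^d$. Fix a linear space $\mathcal L$ of symmetric $d\times d$ matrices that contains all diagonal matrices. The unknown is a point of
\[
\Theta:=\{p=(b,m,\Omega)\in\R^{\ell-d}\times\R^d\times\mathcal L\mid \Omega\text{ is positive definite}\}.
\]
A function on $\Theta$ is \emph{globally} (resp., \emph{locally}) \emph{identifiable} if, for almost every $p$, it takes one value (resp., finitely many values) on the set of all $\tilde p\in\Theta$ that have the same trajectory law as $p$.
\end{definition}

Diagonal, block-diagonal, and unrestricted covariances are special cases.

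\begin{notation}\label{not:A}
Let $\cA$ be the $\R$-algebra of functions $h(b,z)$ generated by the components of all $F_n(e^b,e^z)$. The symbol $\nabla$ denotes the gradient with respect to $z$. For a function $\psi(z)$, let $\Lambda(\psi)\subset\R^d$ be the span of the values of $\nabla\psi$. We set
\[
\Lambda(b):=\sum_{h\in\cA}\Lambda(h(b,\cdot)),\qquad \Lambda:=\sum_b\Lambda(b).
\]
Thus $v\in\Lambda^\perp$ if and only if the \emph{scaling} $\rho_i\mapsto s^{v_i}\rho_i$ preserves the output for all $s>0$.
\end{notation}

\begin{definition}[Monomial equivalence]\label{def:equiv}
We write $p\sim\tilde p$ if there is a real matrix $T$ with $T\Omega T^T=\tilde\Omega$ and
\begin{equation}\label{eq:equiv}
h(b,m+z)=h(\tilde b,\tilde m+Tz)\quad\text{for all }h\in\cA,\ z\in\R^d.
\end{equation}
\end{definition}

This means that a substitution $\tilde\rho_i=c_i\prod_j\rho_j^{T_{ij}}$ carries one population to the other and preserves the output of every individual. It is an equivalence relation, and equivalent points have the same trajectory law.

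\begin{remark}\label{rem:extend}
For $p\sim\tilde p$, it suffices to have~\eqref{eq:equiv} and $T\Omega T^T=\tilde\Omega$ on $\Lambda(\tilde b)$. Indeed, \eqref{eq:equiv} depends only on the restriction of $T^T$ to $\Lambda(\tilde b)$, and this restriction extends to an isometry $(\R^d,\tilde\Omega)\to(\R^d,\Omega)$.
\end{remark}

\section{Main results}\label{sec:main}

In the first theorem, we write $\log\mu=m+B\eta$, where $\eta$ is a standard Gaussian vector in $\R^k$. Shared parameters correspond to zero rows of $B$. By adding zero columns, we can use the same $k$ for any finite number of populations.

\begin{theorem}\label{thm:laurent}
Let $\Sigma$ and $\tilde\Sigma$ be Laurent models with the same number of outputs, and let $\log\mu=m+B\eta$ and $\log\tilde\mu=\tilde m+\tilde B\eta$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item the two populations have the same trajectory law;
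\item there is an orthogonal matrix $O$ such that $y(t;e^{m+B\eta})=\tilde y(t;e^{\tilde m+\tilde BO\eta})$, as series in $t$, for all $\eta\in\R^k$.
\end{enumerate}
If all solutions of both models exist on an interval $[0,t_0]$ with $t_0>0$, then these are also equivalent to:
\begin{enumerate}[label=(\alph*),start=3]
\item the snapshot laws coincide at a sequence of positive times tending to $0$.
\end{enumerate}
More generally, consider a finite mixture of populations of Laurent models, with positive weights and with no two components related as in (b). Either kind of data determines the components up to (b) and their weights.
\end{theorem}

\begin{theorem}\label{thm:positive}
Let $\Sigma$ be a positive model. For almost every $p\in\Theta$, a point $\tilde p\in\Theta$ has the same trajectory law as $p$ if and only if $p\sim\tilde p$.
\end{theorem}

\begin{theorem}\label{thm:alg}
Let $\Sigma$ be a positive model.
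\begin{enumerate}
\item All coordinates of $p$ are locally identifiable if and only if the series $\mu_i\,\partial y/\partial\mu_i$, $1\le i\le\ell$, are linearly independent over $\R(\beta)$. If there are no shared parameters, this means that no nontrivial scaling preserves the output.
\item The covariances $v^T\Omega w$ with $v,w\in\Lambda$ are always locally identifiable.
\item Suppose that $\Sigma$ and $\mathcal L$ are defined over $\Q$ and that the input is a polynomial over $\Q$. Then local and global identifiability of any semialgebraic function of $(\beta,e^m,\Omega)$ given over $\Q$ are decidable.
\item Suppose in addition that there are no inputs and that the initial values are distinct parameters not occurring in $f$ and $g$. Then the condition in part~1 can be tested by a Monte Carlo algorithm with polynomially many arithmetic operations.
\end{enumerate}
\end{theorem}

For comparison, local identifiability from one individual requires the same series to be independent over the larger field $\R(\beta,\rho)$.

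\begin{remark}
We do not know whether Theorem~\ref{thm:positive} holds for every $p$, for snapshot data, or for denominators with coefficients of both signs. As usual in structural identifiability, the theorems make no claim about the accuracy of estimation from finite data.
\end{remark}

\section{A model identifiable only from varying experiments}\label{sec:first}

Consider a substance eliminated by $d$ parallel routes:
\[
x'=-(\mu_1+\dots+\mu_d)x,\qquad y=x,\qquad x(0)=1.
\]
If the rates are shared, no number of experiments reveals more than their sum.

\begin{corollary}
Let $\log\mu\sim N(m,\Omega)$ with $\Omega$ positive definite. Among such distributions, the law of $\mu_1+\dots+\mu_d$ determines $d$, and it determines $(m,\Omega)$ up to a permutation of the indices.
\end{corollary}

\begin{proof}
The law of the sum determines the trajectory law. If two such laws coincide, Theorem~\ref{thm:laurent} gives
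\[
\sum_ie^{m_i+(B\eta)_i}=\sum_je^{\tilde m_j+(\tilde BO\eta)_j}.
\]
The exponents on each side are distinct, so the terms match in pairs.
\end{proof}

\begin{remark}
Log-normality matters. The polynomials $(1+\eta_1^2)\eta_2$ and $(1-\eta_1^2)\eta_2+2\eta_1\eta_3$ have the same law, as one sees by conditioning on $\eta_1$. They are not related by an orthogonal transformation, since only the first is constant along some direction. So Theorem~\ref{thm:laurent} fails for normally distributed parameters. See~\cite{Assaad} for this phenomenon and for a remedy that uses correlated Gaussian vectors.
\end{remark}

\section{Rigidity for Laurent models (proof of Theorem~\ref{thm:laurent})}\label{sec:laurent}

\begin{notation}
Let $\mathcal E_k$ be the algebra of exponential sums on $\R^k$. After the substitution $\mu=e^{m+B\eta}$, the output of a Laurent model with $N$ outputs is an element $y\in\mathcal E_k[[t]]^N$. Its \emph{moment functional} is
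\[
M_y\colon\R[Y_1,\dots,Y_N]\to\R[[t]],\qquad M_y(\varphi):=\E\varphi(y),
\]
where the expectation is taken coefficientwise. By linearity, $M_y$ extends to polynomials over $\R((t))$. We call $y$ and $\tilde y$ \emph{isometric} if $y=\tilde y\circ O$ for an orthogonal matrix $O$.
\end{notation}

\begin{lemma}\label{lem:snap}
For a Laurent model whose solutions exist on $[0,t_0]$, the series $M_y(\varphi)$ is the asymptotic expansion of $\E[\varphi(y(t))\mathbf 1_{|y(t)|\le1/t}]$ as $t\to+0$.
\end{lemma}

\begin{proof}
The quantities $|\mu|$, $|x_0|$, and $1/|Q_0|$ are at most $e^{C_1(1+|\eta|)}$. Hence, on a complex polydisc $|x-x_0|,|t|\le e^{-C_2(1+|\eta|)}$, we have $|Q|\ge|Q_0|/2$ and $|f|,|g|\le e^{C_3(1+|\eta|)}$. By Cauchy's existence theorem, there is a function $K=e^{C(1+|\eta|)}$ such that $y$ is holomorphic and bounded by $K$ for $|t|\le1/K$.

On the event $2Kt\le1$, we have $|y(t)|\le1/t$, and $\varphi(y(t))$ differs from the sum of its first $n$ Taylor terms by $O(K^{n+\deg\varphi}t^n)$. All moments of $K$ are finite, so the complementary event has probability $O(t^j)$ for every $j$. On that event the integrand is $O(t^{-\deg\varphi})$, and the Taylor coefficients are square integrable. So the complementary event does not affect the expansion.
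\end{proof}

The next lemma replaces a high power of an exponential sum by a complex power of its terms of the largest variance.

\begin{lemma}\label{lem:tilt}
Let $\alpha_i,h_{ij}\in\mathcal E_k$ for $1\le i\le s$ and $0\le j\le n$. Suppose that the largest norm $R$ of an exponent of $\alpha_1,\dots,\alpha_s$ is positive. Let $P$ be the set of pairs $(i,v)$ such that $v$ is an exponent of $\alpha_i$ of norm $R$, and suppose that the corresponding coefficients $\alpha_{i,v}$ are positive. If
\begin{equation}\label{eq:powers}
\sum_{i,j}\binom rj\E\bigl[\alpha_i^{r-j}h_{ij}\bigr]=0\quad\text{for all integers }r\ge n,
\end{equation}
then
\[
\sum_{(i,v)\in P}\alpha_{i,v}^{\,\tau}\,\E\bigl[e^{\tau\ip v\eta}h_{i0}\bigr]=0\quad\text{for all }\tau\in\mathbb C.
\]
\end{lemma}

\begin{proof}
Expand~\eqref{eq:powers} by the multinomial theorem. A term is indexed by $i$, $j$, an exponent $w$ of $h_{ij}$, and multiplicities $\nu=(\nu_u)$ of the exponents $u$ of $\alpha_i$, with $|\nu|=r-j$. The expectation contributes the factor $\exp(\frac12|w+\sum\nu_uu|^2)$.

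Choose $\delta>0$ such that $R^2-\ip u{u'}\ge\delta$ for all exponents $u,u'$ of each $\alpha_i$, except when $u=u'$ and $|u|=R$. Put $D(\nu):=|\nu|-\max_{|v|=R}\nu_v$, where an empty maximum is $0$. Then
\[
\Bigl|\sum\nu_uu\Bigr|^2\le|\nu|^2R^2-\delta\Bigl(|\nu|^2-\sum_{|v|=R}\nu_v^2\Bigr)\le r^2R^2-\delta|\nu|D(\nu).
\]
Divide~\eqref{eq:powers} by $e^{r^2R^2/2}$. For $r>2n$, the terms with $D(\nu)\ge J$ contribute at most $(Ce^{-\delta J/4})^r$ in total, where $C$ does not depend on $J$ or $r$.

For $r>2J+n$, a term with $D(\nu)<J$ has a unique most frequent exponent $v$, and $|v|=R$. Let $\nu'$ be the list of the other multiplicities, so $|\nu'|<J$. We have
\[
w+\sum\nu_uu=rv+w',\qquad w':=w-jv+\sum\nu'_u(u-v).
\]
For fixed $(i,j,w,v,\nu')$, the term is therefore a constant multiple of
\begin{equation}\label{eq:falling}
r(r-1)\cdots(r-j-|\nu'|+1)\,\lambda^r,\qquad\lambda:=\alpha_{i,v}e^{\ip v{w'}}.
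\end{equation}
Since $0<\lambda\le C'e^{-\delta|\nu'|}$, only finitely many tuples $(i,j,w,v,\nu')$ have $\lambda$ above a given positive number. Let $\pi_\lambda(r)\lambda^r$ be the sum of the terms of all tuples with a given $\lambda$. Taking $J$ large, we obtain, for every $\varepsilon>0$,
\[
\sum_{\lambda>\varepsilon}\pi_\lambda(r)\lambda^r=O((2\varepsilon)^r)\quad\text{as }r\to\infty.
\]
Hence every polynomial $\pi_\lambda$ is zero: otherwise take the largest $\lambda$ with $\pi_\lambda\neq0$, and $\varepsilon<\lambda/2$.

In particular, $\sum_\lambda\pi_\lambda(0)\lambda^\tau=0$. By~\eqref{eq:falling}, only the terms with $j=0$ and $\nu'=0$ contribute to $\pi_\lambda(0)$. Writing $[h]_w$ for the coefficient of $h$ at the exponent $w$, we get
\[
\sum_{(i,v)\in P}\sum_w\alpha_{i,v}^{\,\tau}\,[h_{i0}]_w\,e^{\tau\ip vw+|w|^2/2}=0.
\]
Multiplying by $e^{\tau^2R^2/2}$ gives the claim.
\end{proof}

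\begin{proposition}\label{prop:indep}
If $y_1,\dots,y_s\in\mathcal E_k[[t]]^N$ are pairwise non-isometric, then $M_{y_1},\dots,M_{y_s}$ are linearly independent over $\R$.
\end{proposition}

\begin{proof}
We use induction on $k$. Suppose that $\sum c_iM_{y_i}=0$ with all $c_i\ne0$. If no $y_i$ depends on $\eta$, then the $M_{y_i}$ are evaluations at distinct points of $\R((t))^N$, and interpolation gives a contradiction. This covers $k=0$. Otherwise, let $n_0$ be the least power of $t$ at which some $y_i$, say $y_1$, has a nonconstant coefficient.

\emph{Step 1: reduction to $n_0=0$.} If $n_0>0$, then the values $y_i|_{t=0}$ are points of $\R^N$. Let $q$ be the first of them. By the Chinese remainder theorem, for each $j$ there is a polynomial $\chi_j$ that equals $1$ to order $j$ at $q$ and vanishes to order $j$ at the points different from $q$. Apply the relation to $\chi_j\varphi$ and let $j\to\infty$. It follows that the relation holds for the subfamily with $y_i|_{t=0}=q$. In this subfamily, replace $y_i$ by $(y_i-q)/t$. The relation persists because it holds for polynomials over $\R((t))$. The new series are pairwise non-isometric, and $n_0$ has decreased by one. So we may assume that $n_0=0$.

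\emph{Step 2: conditioning.} Choose $l$ such that the $l$-th component of $y_1|_{t=0}$ is nonconstant. Let $a_i$ be the square of the $l$-th component of $y_i$, and let $\alpha_i:=a_i|_{t=0}$. An exponent of $\alpha_i$ of the largest norm is a vertex of the convex hull of its exponents. Its coefficient is therefore a nonzero square. Apply the relation to $Y_l^r\varphi$ and take the coefficient of $t^n$. This gives~\eqref{eq:powers}, where $h_{ij}$ is the coefficient of $t^n$ in $c_i(a_i-\alpha_i)^j\varphi(y_i)$. By Lemma~\ref{lem:tilt},
\begin{equation}\label{eq:tilted}
\sum_{(i,v)\in P}c_i\,\alpha_{i,v}^{\,\tau}\,\E\bigl[e^{\tau\ip v\eta}\varphi(y_i)\bigr]=0\quad\text{for all }\tau\text{ and }\varphi.
\end{equation}
Choose an orthogonal matrix $O_v$ with first column $v/R$. For $\zeta\in\R$ and $\eta'\in\R^{k-1}$, set
\[
d_{i,v}:=\frac{\log\alpha_{i,v}}R,\qquad y_{i,v}(\zeta,\eta'):=y_i\bigl(O_v(\zeta-d_{i,v},\eta')\bigr).
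\]
Let $\gamma$ be the standard normal density on $\R$. For imaginary $\tau$, the left-hand side of~\eqref{eq:tilted} is, coefficientwise, the Fourier transform of the left-hand side of
\begin{equation}\label{eq:slices}
\sum_{(i,v)\in P}c_i\,\gamma(\zeta-d_{i,v})\,M_{y_{i,v}(\zeta,\cdot)}(\varphi)=0.
\end{equation}
The latter is continuous and integrable in $\zeta$. So~\eqref{eq:slices} holds for every $\zeta$.

\emph{Step 3: comparing the slices.} Call $\pi,\pi'\in P$ \emph{related} if there is one orthogonal matrix $O$ such that
\begin{equation}\label{eq:related}
y_\pi(\zeta,\eta')=y_{\pi'}(\zeta,O\eta')\quad\text{for all }\eta'
\end{equation}
holds for every $\zeta$. We claim that the slices of unrelated $\pi$ and $\pi'$ are isometric for only countably many $\zeta$.

Each coefficient of each component of $y_\pi$ and $y_{\pi'}$ is an exponential sum in $\eta'$ whose coefficients are analytic in $\zeta$. For $\zeta$ outside a countable set, the sets of exponents of all these sums do not depend on $\zeta$. For such $\zeta$, equation~\eqref{eq:related} forces $O^T$ to map each of these finite sets for $\pi'$ onto the corresponding set for $\pi$. This leaves finitely many possibilities for the restriction of $O^T$ to the span of the exponents of $y_{\pi'}$. Equation~\eqref{eq:related} depends only on this restriction. By analyticity, for each possibility it holds either for all $\zeta$ or for only countably many. This proves the claim.

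For $\zeta$ outside a countable set, the induction hypothesis applied to~\eqref{eq:slices} now gives
\[
\sum_{(i,v)\in\mathcal C}c_i\,\gamma(\zeta-d_{i,v})=0
\]
for each class $\mathcal C$ of related pairs. Distinct translates of $\gamma$ are linearly independent. Hence the sum of the $c_i$ over the pairs in $\mathcal C$ with a given value of $d_{i,v}$ is zero. But if $(i,v)$ and $(i',v')$ are related and $d_{i,v}=d_{i',v'}$, then $y_i$ and $y_{i'}$ are isometric, so $i=i'$. Thus a positive integer multiple of some $c_i$ is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laurent}]
Condition (b) implies (a), because $O\eta$ is a standard Gaussian vector. It implies (c) for the same reason, since the outputs are analytic in $t$. Conversely, (a) implies $M_y=M_{\tilde y}$ by definition, and (c) implies it by Lemma~\ref{lem:snap}. Proposition~\ref{prop:indep} then gives (b). For a mixture with weights $c_i$, the data determine $\sum c_iM_{y_i}$ in the same way, and the proposition applies again.
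\end{proof}

\section{Rigidity for positive models (proof of Theorem~\ref{thm:positive})}\label{sec:positive}

Throughout this section, $\Sigma$ is positive, so $\cA$ consists of positive fractions with integer exponents. We first describe the differential equations satisfied by the moments as functions on $\Theta$. We then show that a local diffeomorphism of $\Theta$ that preserves the moments comes from a monomial substitution.

\subsection{Differential equations for the moments}

\begin{notation}\label{not:series}
Let $\Gamma\subset\R^d$ be a finitely generated subgroup, equal to $\Z^d$ unless stated otherwise. Choose $\omega\in\R^d$ such that $\ip\omega\cdot$ is injective on $\Gamma$.
\begin{itemize}
\item $\F$ is the field of real series $\sum_{w\in\Gamma}c_w\rho^w$ that have, for each $C$, only finitely many exponents with $\ip\omega w\ge-C$. A nonzero series has the form $c\rho^v(1+\varepsilon)$, where all exponents $w$ of $\varepsilon$ satisfy $\ip\omega w<0$. We call $v$ its \emph{leading exponent}.
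\item We identify $e^{\ip wz}$ with $\rho^w$, and so regard positive fractions with exponents in $\Gamma$ as elements of $\F$. This commutes with differentiation. Hence $\Lambda(\psi)$ is the span of the exponents of the series $\psi$.
\item For a symmetric matrix $S$, we set $G_S\bigl(\sum c_w\rho^w\bigr):=\sum c_we^{w^TSw/2}\rho^w$.
\item We call $b$ \emph{regular} if $\Lambda(b)=\Lambda$.
\end{itemize}
\end{notation}

The coefficients of the series $h(b,\cdot)$ are analytic in $b$. So the regular $b$ form an open set of full measure. For a regular $b$, there is a single $h\in\cA$ with $\Lambda(h(b,\cdot))=\Lambda$. Indeed, take finitely many elements whose exponents span $\Lambda$, and form a linear combination in which no exponent cancels.

\begin{lemma}\label{lem:asym}
Let $\psi$ be a positive fraction with exponents in $\Gamma$, and let $\xi\sim N(0,\Omega)$, possibly degenerate. As $r\to+\infty$, the function $\E\psi(r\omega+\xi)$ has the asymptotic expansion obtained from $G_\Omega\psi$ by the substitution $\rho^w=e^{r\ip\omega w}$.
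\end{lemma}

\begin{proof}
Write $\psi=\psi_0/(1+\varepsilon)$, where $\psi_0$ and $\varepsilon$ are exponential sums, $\varepsilon\ge0$, and $\ip\omega w\le-\delta<0$ for the exponents $w$ of $\varepsilon$. Then $\psi$ differs from $\psi_0\sum_{j<J}(-\varepsilon)^j$ by at most $|\psi_0|\varepsilon^J$. The expectation of this bound at $r\omega+\xi$ is $O(e^{r(C-\delta J)})$, where $C$ does not depend on $J$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $b$ be regular, $\Omega$ positive definite, and $\xi\sim N(0,\Omega)$. For all $m$ in a dense subset of $\R^d$, the following holds. If $D\in\R[\partial_b,\partial_z]$ has order at most $4$ and $\E(Dh)(b,m+\xi)=0$ for all $h\in\cA$, then $(Dh)(b,\cdot)=0$ for all $h\in\cA$.
\end{lemma}

\begin{proof}
Call an operator \emph{trivial} if it satisfies the conclusion. Let $D_1,\dots,D_s$ be a basis of the operators of order at most $4$ modulo the trivial ones. We evaluate at the given $b$ and regard $D_jh$ as an element of $\F$.

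It suffices to show that the matrix $(G_\Omega D_jh)_{j,h}$ has rank $s$ over $\F$. Indeed, by Lemma~\ref{lem:asym}, some $s\times s$ minor of the matrix $(\E(D_jh)(b,m+\xi))_{j,h}$ is then a nonzero analytic function of $m$, and we can take any $m$ at which it does not vanish.

Suppose that $c_1,\dots,c_s\in\F$ satisfy $\sum_jc_jG_\Omega(D_jh)=0$ for all $h\in\cA$. Let $V\subset\Z^d$ be a maximal subgroup such that
\begin{equation}\label{eq:V}
\sum_jc_j\,G_\Omega(\rho^uD_jh)=0\quad\text{for all }u\in V,\ h\in\cA.
\end{equation}
We will show that $V$ contains all exponents of all $h(b,\cdot)$.

Let $\cA_V:=\cA\otimes\R[V]$. It maps to $\F$ by the algebra homomorphism $h\otimes\rho^u\mapsto\rho^uh(b,\cdot)$. Extend $D_j$ to a map $\cA_V\to\F$ by $D_j(h\otimes\rho^u):=\rho^uD_jh$. Thus the second factor is treated as a constant in differentiation. Let $a,h\in\cA_V$, and suppose that the image of $a$ is $c\rho^v(1+\varepsilon)\neq0$. By the Leibniz rule, for all integers $r\ge0$,
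\[
D_j(a^rh)=\sum_{i=0}^4r(r-1)\cdots(r-i+1)\bigl(c\rho^v(1+\varepsilon)\bigr)^{r-i}h_{ji},
\]
where $h_{ji}\in\F$ do not depend on $r$ and $h_{j0}=D_jh$. The binomial series turns this into
\[
D_j(a^rh)=c^r\rho^{rv}\sum_w\pi_{jw}(r)\rho^w.
\]
Here the $\pi_{jw}$ are polynomials, only finitely many of them are nonzero in each half-space $\ip\omega w\ge-C$, and $\sum_w\pi_{jw}(0)\rho^w=D_jh$. Apply~\eqref{eq:V} to $a^rh$ and cancel $c^r\rho^{rv}e^{r^2v^T\Omega v/2}$. We obtain
\[
\sum_jc_j\sum_w\pi_{jw}(r)\,e^{rv^T\Omega w}\,e^{w^T\Omega w/2}\rho^w=0.
\]
Each coefficient of this series is a finite sum of polynomials in $r$ multiplied by exponentials in $r$, and it vanishes for all integers $r\ge0$. So the total polynomial in front of each exponential is zero. We may therefore set $r=0$ in the polynomials while keeping an arbitrary $r\in\Z$ in the exponentials. This gives $\sum_jc_jG_\Omega(\rho^{rv}D_jh)=0$. By maximality, $v\in V$.

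Thus the leading exponent of every nonzero series in the image of $\cA_V$ lies in $V$. If some $h(b,\cdot)$ had an exponent outside $V$, we could subtract the finitely many terms preceding the first such exponent and obtain a contradiction. Since $b$ is regular, it follows that the span of $V$ contains $\Lambda$.

All exponents of $D_jh$ lie in $\Lambda$, because $h$ is invariant under translations of $z$ by $\Lambda^\perp$. Since $\Omega$ is positive definite, the characters $u\mapsto e^{u^T\Omega w}$ of $V$ are distinct for distinct $w\in\Lambda$. Dividing~\eqref{eq:V} by $G_\Omega\rho^u$, we get
\[
\sum_we^{u^T\Omega w}e^{w^T\Omega w/2}\rho^w\sum_jc_j[D_jh]_w=0\quad\text{for all }u\in V.
\]
Linear independence of characters, applied to each coefficient, gives $\sum_jc_j[D_jh]_w=0$ for all $w$ and $h$. So the operator $\sum_j[c_j]_{w'}D_j$ is trivial for every $w'$. Hence all $c_j$ are zero.
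\end{proof}

For a positive fraction $h(b,z)$ and $p\in\Theta$, let
\[
U_h(p):=\E h(b,m+\xi),\qquad\xi\sim N(0,\Omega).
\]
The family $U:=(U_h)_{h\in\cA}$ is determined by the trajectory law. Each $U_h$ is analytic on $\Theta$. Indeed, the Gaussian density is holomorphic in $(m,\Omega)$, and a small imaginary shift of $b$ decreases the modulus of the denominator of $h$ by a factor of at most two.

Differentiating $U_h$ with respect to $b_i$, with respect to $m_i$, or in a direction $S\in\mathcal L$ amounts to applying $\partial_{b_i}$, $\partial_{z_i}$, or $\frac12\sum S_{ij}\partial_{z_i}\partial_{z_j}$ to $h$, respectively. For a linear differential operator $L$ on an open subset of $\Theta$, define a polynomial in $(\lambda,w)\in\R^{\ell-d}\times\R^d$ by
\[
\sigma_p(\lambda,w):=(e^{-\phi}Le^\phi)(p),\qquad\phi:=\ip\lambda b+\ip wm+\tfrac12w^T\Omega w.
\]
Then $(LU_h)(p)=\E\,(\sigma_p(\partial_b,\partial_z)h)(b,m+\xi)$.

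\begin{corollary}\label{cor:symbol}
Suppose that $L$ has order at most $2$, has continuous coefficients, and satisfies $LU=0$. Then, for all $p$ in its domain and all $h\in\cA$:
\begin{enumerate}
\item $(\sigma_p(\partial_b,\partial_z)h)(b,\cdot)=0$;
\item if the restriction of $\sigma_p$ to $\R^{\ell-d}\times\Lambda$ has degree at most $n$, then its homogeneous part of degree $n$ vanishes at $(\partial_bh,\nabla h)(b,z)$ for every $z$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part 1 holds for a dense set of $p$ by Lemma~\ref{lem:complete}, and so for all $p$ by continuity. The action of $\sigma_p(\partial_b,\partial_z)$ on $\cA$ depends only on the restriction of $\sigma_p$ to $\R^{\ell-d}\times\Lambda$. Part 2 follows by applying part 1 to $(h-c)^n$, where $c$ is the value of $h$ at the point $(b,z)$.
\end{proof}

\begin{corollary}\label{cor:fiber}
A continuous vector field $X$ on an open subset of $\Theta$ satisfies $XU=0$ if and only if, at each of its points, $X\Omega$ vanishes on $\Lambda$ and
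\begin{equation}\label{eq:kernel}
\ip{Xb}{\partial_bh(b,\cdot)}+\ip{Xm}{\nabla h(b,\cdot)}=0\quad\text{for all }h\in\cA.
\end{equation}
In this case, all points of an integral curve of $X$ are equivalent.
\end{corollary}

\begin{proof}
Here $\sigma_p=\ip\lambda{Xb}+\ip w{Xm}+\frac12w^T(X\Omega)w$, so the conditions are sufficient. Conversely, let $XU=0$. By Corollary~\ref{cor:symbol} and polarization, $X\Omega$ vanishes on $\Lambda(b)$. The regular $b$ are dense, so $X\Omega$ vanishes on $\Lambda$ everywhere. Part~1 of that corollary now gives~\eqref{eq:kernel}. Along an integral curve, the functions $h(b,m+\cdot)$ and the restriction of $\Omega$ to $\Lambda$ are constant, and Remark~\ref{rem:extend} applies with the identity matrix as $T$.
\end{proof}

\subsection{Maps that preserve the moments}

\begin{lemma}\label{lem:mult}
Let $\mathcal B\subset\F$ be a subalgebra on which $G_S$ is multiplicative, and let $W$ be the span of the exponents of its elements. Then $S$ vanishes on $W$.
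\end{lemma}

\begin{proof}
Let $V:=\{u\in\Gamma\cap W\mid u^TSw=0\text{ for all }w\in W\}$. On series with exponents in $W$, the map $G_S$ commutes with multiplication by $\rho^u$ for $u\in V$. So $G_S$ is multiplicative on $\mathcal B':=\mathcal B[\rho^u\mid u\in V]$.

Let $a=c\rho^v(1+\varepsilon)$ be a nonzero element of $\mathcal B'$. The leading terms in $G_S(a^2)=G_S(a)^2$ give $v^TSv=0$. Write $G_S(a)=c\rho^v(1+\varepsilon')$. For $h\in\mathcal B$, the equality $G_S(a^rh)=G_S(a)^rG_S(h)$ says that
\[
e^{rv^TSw}e^{w^TSw/2}\,[(1+\varepsilon)^rh]_w=[(1+\varepsilon')^rG_S(h)]_w\quad\text{for all }w\text{ and all integers }r\ge0.
\]
Both brackets are polynomials in $r$. If $v^TSw\ne0$, they must vanish identically, and $r=0$ gives $[h]_w=0$. Hence $v\in V$. Subtracting initial terms, as in the proof of Lemma~\ref{lem:complete}, we see that all exponents of the elements of $\mathcal B$ lie in $V$.
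\end{proof}

\begin{lemma}\label{lem:lines}
Let $\psi$ and $\tilde\psi$ be positive fractions with integer exponents, and let $\nu(z)$ be a vector of real rational functions of $\rho=e^z$. If $\tilde\psi(z+\nu(z))=\psi(z)$ on a nonempty open set, then the orthogonal projection of $\nu$ to $\Lambda(\psi)$ is constant.
\end{lemma}

\begin{proof}
We use the classical fact that exponentials of rational functions that are distinct modulo constants are linearly independent over $\R(\rho)$. To recall the proof, divide a shortest relation by its first term and differentiate. This gives $dq=-dc/c$ with $c$ and $q$ rational and $q$ nonconstant. On a generic projective line, the left-hand side has a multiple pole and the right-hand side does not.

Write $\tilde\psi=\sum p_w\rho^w/\sum q_w\rho^w$. The hypothesis says that
\[
\sum_w(p_w-\psi q_w)\rho^we^{\ip w\nu}=0.
\]
Let $\Gamma_0$ be the group of all $w\in\Z^d$ for which $\ip w\nu$ is constant. By the fact above, the sum over each coset of $\Gamma_0$ is zero. Take a coset that contains some $w$ with $q_w\ne0$, and solve for $\psi$. This expresses $\psi$ as a rational function of the $\rho^w$ with $w\in\Gamma_0$. So $\Lambda(\psi)$ lies in the span of $\Gamma_0$.
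\end{proof}

\begin{lemma}\label{lem:eikonal}
Let $\psi(\tau,z)$ be analytic for $\tau$ near $0$ and $z\in\R^d$. Suppose that $\psi$ and $\partial_\tau\psi$ are, for each $\tau$, positive fractions in $z$ with integer exponents, and that
\begin{equation}\label{eq:eikonal}
(\partial_\tau\psi)^2=\nabla\psi^TS\,\nabla\psi
\end{equation}
for a constant symmetric matrix $S$. Let $\psi_0:=\psi(0,\cdot)$. Then there is $\alpha\in\Lambda(\psi_0)$ such that $\partial_\tau\psi(0,\cdot)=\ip\alpha{\nabla\psi_0}$ and $S=\alpha\alpha^T$ on $\Lambda(\psi_0)$. If $\partial_\tau\psi(0,\cdot)=0$, then $\alpha=0$.
\end{lemma}

\begin{proof}
We use the method of characteristics. Equation~\eqref{eq:eikonal} and its derivatives show that the vector field $(\partial_\tau\psi,-S\nabla\psi)$ annihilates $\psi$ and all first derivatives of $\psi$. So its integral curves are straight lines, and $\psi$ is constant on them.

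Suppose that $\partial_\tau\psi(0,\cdot)=0$. Then $\psi_0$ is itself a solution of~\eqref{eq:eikonal}. Hence $\psi_0(z-\tau S\nabla\psi_0(z))=\psi_0(z)$ for a small $\tau\ne0$ and all $z$ in an open set. By Lemma~\ref{lem:lines}, the projection of $S\nabla\psi_0$ to $\Lambda(\psi_0)$ is constant. It is orthogonal to all values of $\nabla\psi_0$, so it is zero. Thus $S$ vanishes on $\Lambda(\psi_0)$.

Otherwise, let $\nu:=S\nabla\psi_0/\partial_\tau\psi(0,\cdot)$. Then $\psi(\tau,z-\tau\nu(z))=\psi_0(z)$ for a small $\tau\neq0$ and all $z$ in an open set. By Lemma~\ref{lem:lines}, the projection $\alpha$ of $\nu$ to $\Lambda(\psi_0)$ is constant. Now~\eqref{eq:eikonal} gives $\partial_\tau\psi(0,\cdot)=\ip\alpha{\nabla\psi_0}$. For $w\in\Lambda(\psi_0)$, we get $w^TS\nabla\psi_0=\ip w\alpha\ip\alpha{\nabla\psi_0}$, as required.
\end{proof}

\begin{proposition}\label{prop:diffeo}
Let $\Psi=(\tilde b,\tilde m,\tilde\Omega)$ be an analytic diffeomorphism between open subsets of $\Theta$ such that $U\circ\Psi=U$. If $b$ and $\tilde b(p)$ are regular, then $p\sim\Psi(p)$.
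\end{proposition}

\begin{proof}
We shrink the domain to a convex neighborhood of $p$ on which $b$ and $\tilde b$ are regular. Fix $i$. Let $X:=\partial/\partial m_i$, and let $Y$ be the derivative in the direction of the $i$-th diagonal matrix unit, which lies in $\mathcal L$. The heat operator $H:=\frac12X^2-Y$ annihilates $U$. Hence so does its pushforward by $\Psi$. For the pushforward, we have
\[
\sigma_{\Psi(p)}=\tfrac12(X\tilde\phi)^2+H\tilde\phi,\qquad\tilde\phi:=\ip\lambda{\tilde b}+\ip w{\tilde m}+\tfrac12w^T\tilde\Omega w.
\]
For $h\in\cA$, put $\psi_h(p,z):=h(\tilde b(p),\tilde m(p)+z)$.

\emph{Step 1: the covariance does not depend on $m$.} The part of degree $4$ of $\sigma_{\Psi(p)}$ is $\frac18(w^T(X\tilde\Omega)w)^2$. By Corollary~\ref{cor:symbol},
\[
\nabla\psi_h^T(X\tilde\Omega)\nabla\psi_h=0.
\]
At a given point, choose $h_0\in\cA$ with $\Lambda(\psi_{h_0}(p,\cdot))=\Lambda$. Lemma~\ref{lem:eikonal}, applied to this function taken constant in $\tau$, shows that $X\tilde\Omega$ vanishes on $\Lambda$. This holds at all points and for all $i$. So the restriction of $\tilde\Omega$ to $\Lambda$ does not depend on $m$. Neither does the restriction $S_i$ of $Y\tilde\Omega$ to $\Lambda$. We extend $S_i$ by zero on $\Lambda^\perp$.

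\emph{Step 2: shifts of $m$ act as shifts of $z$.} By Step 1, the restriction of $\sigma_{\Psi(p)}$ to $\R^{\ell-d}\times\Lambda$ has degree at most $2$. Its quadratic part is
\[
\tfrac12\bigl(\ip\lambda{X\tilde b}+\ip w{X\tilde m}\bigr)^2-\tfrac12w^TS_iw.
\]
Corollary~\ref{cor:symbol} and polarization give
\begin{equation}\label{eq:polar}
X\psi_h\cdot X\psi_{h'}=\nabla\psi_h^TS_i\nabla\psi_{h'}\quad\text{for all }h,h'\in\cA.
\end{equation}
Apply Lemma~\ref{lem:eikonal} to $\psi_{h_0}$, with the increment of $m_i$ as $\tau$. We obtain $\alpha_i\in\Lambda$ such that, at the given point, $S_i=\alpha_i\alpha_i^T$ and
\begin{equation}\label{eq:transport}
X\psi_h=\ip{\alpha_i}{\nabla\psi_h}
\end{equation}
for $h=h_0$. Then~\eqref{eq:transport} holds for every $h$: use~\eqref{eq:polar} with $h'=h_0$ if $\alpha_i\ne0$, and with $h'=h$ if $\alpha_i=0$.

The gradients in~\eqref{eq:transport} span $\Lambda$, so $\alpha_i$ is unique and depends continuously on the point. It is determined by $S_i$ up to sign, so it does not depend on $m$. Let $T$ be the matrix with columns $\alpha_1,\dots,\alpha_d$. Integrating~\eqref{eq:transport}, we get
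\[
\psi_h((b,m+\tau,\Omega),z)=\psi_h(p,z+T\tau)\quad\text{for small }\tau\in\R^d.
\]

\emph{Step 3: removing the expectations.} From now on $p$ is fixed. Write $\psi_h:=\psi_h(p,\cdot)$ and $\chi_h:=h(b,m+\cdot)$. By Steps 1 and 2, the equality $U\circ\Psi=U$ gives
\begin{equation}\label{eq:shifted}
\E\chi_h(\tau+\xi)=\E\psi_h(T\tau+\tilde\xi),\qquad\xi\sim N(0,\Omega),\quad\tilde\xi\sim N(0,\tilde\Omega),
\end{equation}
for small $\tau$. By analyticity, this holds for all $\tau\in\R^d$.

If $Tv=0$, we differentiate~\eqref{eq:shifted} in the direction $v$. Lemma~\ref{lem:asym} then gives $\ip v{\nabla\chi_h}=0$ for all $h$. Thus $\ker T\subset\Lambda^\perp$. The image of $T$ lies in $\Lambda$, so it equals $\Lambda$, and $\ker T=\Lambda^\perp$.

Choose a positive semidefinite $\Omega_1$ with $T\Omega_1T^T=\tilde\Omega$ on $\Lambda$. The right-hand side of~\eqref{eq:shifted} equals $\E(\psi_h\circ T)(\tau+\xi_1)$ with $\xi_1\sim N(0,\Omega_1)$. Lemma~\ref{lem:asym} with $\Gamma=\Z^d+T^T\Z^d$ yields
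\[
G_{\Omega-\Omega_1}\chi_h=\psi_h\circ T\quad\text{for all }h\in\cA.
\]
Both $h\mapsto\chi_h$ and $h\mapsto\psi_h\circ T$ are algebra homomorphisms. By Lemma~\ref{lem:mult}, $\Omega=\Omega_1$ on $\Lambda$, and hence $\chi_h=\psi_h\circ T$. The image of $T^T$ is $\Lambda$, so $T\Omega T^T=T\Omega_1T^T$, which equals $\tilde\Omega$ on $\Lambda$. Remark~\ref{rem:extend} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
It suffices to show that, for almost every $p$, the equality $U(\tilde p)=U(p)$ implies $p\sim\tilde p$.

Let $\kappa$ be the largest dimension of the span of the differentials $dU_h$ at a point of $\Theta$. Choose $\kappa$ components of $U$ that form a map $U_0\colon\Theta\to\R^\kappa$ of rank $\kappa$ at some point. The open set $\Theta^*$ on which $U_0$ has rank $\kappa$ has full measure. Hence the preimage of a null set under $U_0$ is null.

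Cover $\Theta^*$ by countably many analytic charts, each of which is an open box with $U_0$ as its first $\kappa$ coordinates. On a chart $N$, we have $U=\Phi_N\circ U_0$, where the components of $\Phi_N$ are analytic. We exclude the following null sets of values $q\in\R^\kappa$:
\begin{itemize}
\item the critical values of $U_0$, which form a null set by Sard's theorem;
\item for each pair of charts such that $\Phi_N$ and $\Phi_{\tilde N}$ are not identically equal on the box $U_0(N)\cap U_0(\tilde N)$, the points at which they agree;
\item for each chart $N$, the points of $U_0(N)$ over which no point of $N$ has regular $b$; these form a null set by Fubini's theorem.
\end{itemize}

Suppose that $q=U_0(p)$ is not excluded and that $U(\tilde p)=U(p)$. Then $p$ and $\tilde p$ lie in charts $N$ and $\tilde N$, and $\Phi_N=\Phi_{\tilde N}$ near $q$. By Corollary~\ref{cor:fiber}, all points of one chart over $q$ are equivalent. So we may assume that $b$ and $\tilde b$ are regular. In the coordinates of the two charts, the translation that takes $p$ to $\tilde p$ is a local analytic diffeomorphism preserving $U$. By Proposition~\ref{prop:diffeo}, $p\sim\tilde p$.
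\end{proof}

\section{Algorithms and examples}\label{sec:alg}

\subsection{Algorithms (proof of Theorem~\ref{thm:alg})}

\begin{lemma}\label{lem:finite}
Let $\Sigma$ be positive. There is a finite set $\mathcal T$ of rational matrices with the following property: $p\sim\tilde p$ if and only if some $T\in\mathcal T$ satisfies~\eqref{eq:equiv} and $T\Omega T^T=\tilde\Omega$ on $\Lambda(\tilde b)$. The relation $\sim$ is semialgebraic in the coordinates $(\beta,e^m,\Omega)$. Under the assumptions of part~3 of Theorem~\ref{thm:alg}, a formula defining it can be computed.
\end{lemma}

\begin{proof}
By the Hilbert basis theorem, there is $n_1$ such that the equalities $F_n(\mu)=F_n(\tilde\mu)$ for $n\le n_1$ imply those for all $n$. To compute $n_1$, add $t$ as a state, take two copies of the system, and invert both denominators. Consider the ideals generated by the first $n$ Lie derivatives of the difference of the outputs, including the difference itself. Once two consecutive ideals coincide, they are closed under the derivation. This can be detected using Gr\"obner bases.

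Let $\mathcal H\subset\cA$ be the set of components of $F_0,\dots,F_{n_1}$. It is enough to check~\eqref{eq:equiv} for $h\in\mathcal H$. Also, $\Lambda(b)=\sum_{h\in\mathcal H}\Lambda(h(b,\cdot))$ for every $b$, since a translation of $z$ that preserves these functions preserves all $h(b,\cdot)$ with $h\in\cA$.

For a rational function $\psi$ of $\rho$, write $\psi$ in lowest terms and collect the exponents of the numerator and of the denominator. Let $\Delta(\psi)$ be the set of differences of these exponents. Its span contains $\Lambda(\psi)$. The degrees of the $h\in\mathcal H$ give a finite set $\Delta_0\subset\Z^d$ that contains $\Delta(h(b,\cdot))$ for all $h\in\mathcal H$ and all $b$.

Let $T$ be as in Definition~\ref{def:equiv}; it is invertible. The group algebra of $\Z^d+T^T\Z^d$ is a unique factorization domain whose units are monomials. It is a free module over the group algebra of each subgroup. So coprime elements of the group algebra of $\Z^d$, or of $T^T\Z^d$, remain coprime in it. Uniqueness of lowest terms in~\eqref{eq:equiv} now gives
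\[
T^T\Delta(h(\tilde b,\cdot))=\Delta(h(b,\cdot)).
\]
Hence $\Lambda(\tilde b)$ lies in a subspace that has a basis in $\Delta_0$ which $T^T$ maps into $\Delta_0$. Redefine $T^T$ to be zero on the orthogonal complement of this subspace. There are finitely many matrices of this form, all rational, and we take them as $\mathcal T$. The converse implication is Remark~\ref{rem:extend}.

Let $j$ be a common denominator of the entries of $T\in\mathcal T$. Then~\eqref{eq:equiv} for $h\in\mathcal H$ is a finite set of rational identities in $\beta,\tilde\beta,e^m,e^{\tilde m}$, and $e^{z/j}$. The condition on the covariances says that $T\Omega T^T-\tilde\Omega$ vanishes on all pairs of gradients of the functions $h(\tilde b,\cdot)$ with $h\in\mathcal H$. Both are first-order conditions over the real field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We use the notation from the proof of Theorem~\ref{thm:positive}.

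1. For almost every $p$, the set of points with the same trajectory law is the class of $p$. It is a fiber of $U$ contained in $\Theta^*$, so it is a manifold of dimension $\dim\Theta-\kappa$. By Lemma~\ref{lem:finite}, it is semialgebraic. Thus it is finite if and only if this dimension is zero. By Corollary~\ref{cor:fiber}, its tangent space at $p$ is
\[
\mathcal N(b)\oplus\{S\in\mathcal L\mid S\text{ vanishes on }\Lambda\},
\]
where $\mathcal N(b)\subset\R^\ell$ is the space of solutions $(Xb,Xm)$ of~\eqref{eq:kernel}. Since $\{0\}\times\Lambda^\perp\subset\mathcal N(b)$, the tangent space is zero if and only if $\mathcal N(b)=0$.

The space $\mathcal N(b)$ consists of the real linear relations among the series $\mu_i\,\partial y/\partial\mu_i$ at $\beta=e^b$. After clearing denominators and comparing the coefficients in $t$ and $\rho$, it becomes the kernel of a linear system with entries in $\R[\beta]$. This kernel is zero for almost all $b$ if and only if the system has no nonzero solution over $\R(\beta)$. If there are no shared parameters, the kernel is $\Lambda^\perp$.

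2. If $b$ is regular and $p\sim\tilde p$, then $\Lambda(\tilde b)$ has the same dimension as $\Lambda(b)$, so it equals $\Lambda$. By Lemma~\ref{lem:finite}, there are at most $|\mathcal T|$ possibilities for the restriction of $\tilde\Omega$ to $\Lambda$.

3. By Theorem~\ref{thm:positive}, we may replace equality of the trajectory laws by $\sim$ in Definition~\ref{def:mixed}. A semialgebraic set is null if and only if it has empty interior. A semialgebraic subset of $\R$ is finite if and only if it contains no interval. So Lemma~\ref{lem:finite} turns both properties into first-order sentences over the real field, and these are decidable by Tarski's theorem~\cite{BPR}.

4. In this case, $n!F_n$ is the $n$-th Lie derivative of $g$ along a vector field on the space of all $\mu$. Once the span of $dF_0,\dots,dF_n$ over $\R(\mu)$ stops growing, it is stable. So it suffices to consider $n\le\ell$. The algorithm is as follows.
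\begin{enumerate}[label=(\roman*)]
\item Choose random positive integer vectors $\beta$ and $\rho^{(1)},\dots,\rho^{(\ell)}$.
\item For each $j$, compute the matrix $(\mu_i\,\partial F_n/\partial\mu_i)_{n\le\ell,\,i\le\ell}$ at $\mu=(\beta,\rho^{(j)})$.
\item Stack these matrices, and accept if the rank is $\ell$.
\end{enumerate}
For generic choices, each new block decreases the kernel until it equals $\mathcal N(b)$, so $\ell$ blocks suffice. As in~\cite{Sed}, step (ii) is a computation with truncated power series. Its cost is polynomial in the number of variables and the length of a straight-line program for $f$ and $g$. The degrees of the minors are at most exponential in a polynomial of these quantities. By the Schwartz--Zippel lemma, random integers with polynomially many bits give error probability at most $1/4$.
\end{proof}

\subsection{Examples}

\begin{example}[Linear compartment models]\label{ex:comp}
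Consider a strongly connected directed graph on $\{1,\dots,n\}$, with leaks at any set of vertices. Each edge and each leak has its own rate. Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis. The model is
\[
x'=A(\mu)x,\qquad x(0)=\mathbf e_1,\qquad y=x_1,
\]
where an edge $j\to i$ with rate $\mu_c$ contributes $\mu_c(\mathbf e_i-\mathbf e_j)\mathbf e_j^T$ to $A$, and a leak at $j$ contributes $-\mu_c\mathbf e_j\mathbf e_j^T$. There can be $n^2$ rates. The transfer function has only $2n-1$ coefficients, so at most $2n-1$ independent functions of shared rates are identifiable. With random effects, this restriction disappears.
\end{example}

\begin{corollary}
Consider two populations as in Example~\ref{ex:comp}, possibly with different graphs, in which the logarithms of the rates have positive definite covariances. Their snapshot laws coincide if and only if some bijection between their rates takes $y(t;\cdot)$ to $\tilde y(t;\cdot)$ and $(m,\Omega)$ to $(\tilde m,\tilde\Omega)$.
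\end{corollary}

\begin{proof}
The condition is clearly sufficient. For the converse, we first find the terms of the highest degree in one rate $\mu_c$. Write $A=A_0+\mu_cv\mathbf e_j^T$, where $v$ is $\mathbf e_i-\mathbf e_j$ or $-\mathbf e_j$, and let $R:=(s-A_0)^{-1}$. Then
\[
\sum_{r\ge0}r!F_r\,s^{-r-1}=\mathbf e_1^TR\mathbf e_1+\sum_{l\ge1}\mu_c^l\,(\mathbf e_1^TRv)(\mathbf e_j^TRv)^{l-1}(\mathbf e_j^TR\mathbf e_1),
\]
and $\mathbf e_j^TRv=-s^{-1}+O(s^{-2})$.

The leading coefficient of an entry of $R$ is the sum of the monomials of the shortest paths between the corresponding vertices that avoid $c$. A shortest path from $1$ to $j$ avoids $c$, so $\mathbf e_j^TR\mathbf e_1\ne0$. If $c$ is a leak, then $\mathbf e_1^TRv=-R_{1j}\neq0$. If $c$ is an edge, then a shortest path from $i$ to $1$ avoids $c$, and its monomial cannot cancel against that of a path starting at $j$. So again $\mathbf e_1^TRv\ne0$. Therefore there are an integer $r_c$ and a nonzero polynomial $P_c$ in the other rates such that, for $r>r_c$, the part of $r!F_r$ of the highest degree in $\mu_c$ is
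\begin{equation}\label{eq:top}
P_c\cdot(-\mu_c)^{r-r_c}.
\end{equation}
The polynomial $F_r$ is homogeneous of degree $r$. Hence its Newton polytope, divided by $r$, converges to the standard simplex.

Suppose that the snapshot laws coincide. Apply Theorem~\ref{thm:laurent} and absorb $O$ into $\tilde B$. The maps $B^T$ and $\tilde B^T$ are injective, and they send the Newton polytopes of $F_r$ and $\tilde F_r$ to the same set. In the limit, they send the two standard simplices to the same simplex. So $B=\tilde B$ after renumbering the rates, and $\Omega=\tilde\Omega$. Now $F_r$ is obtained from $\tilde F_r$ by multiplying each $\mu_c$ by $e^{\tilde m_c-m_c}$. Comparing~\eqref{eq:top} for two consecutive large values of $r$ gives $m_c=\tilde m_c$.
\end{proof}

\begin{example}[Viral dynamics]
Cassidy et al.~\cite{Cassidy} study the model
\[
T'=d_T(T_0-T)-kVT,\qquad I'=kVT-\delta I,\qquad V'=\pi I-cV,\qquad y=V,
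\]
with $T(0)=T_0$, $V(0)=V_0$, and $I(0)=cV_0/\pi$. The positive constants $c$ and $d_T$ are known, and $k,\delta,\pi,T_0,V_0$ are independent nondegenerate log-normal variables. Their numerical analysis finds the population model practically non-identifiable. Theorem~\ref{thm:laurent} tells exactly what is identifiable in principle.

Put $S_0:=k\pi T_0$. Then
\[
y(0)=V_0,\qquad y''(0)=V_0(S_0-c\delta),\qquad y'''(0)=-kV_0^2S_0-(\delta+c)y''(0).
\]
Up to one orthogonal transformation, the snapshot laws determine these three quantities as functions of $\eta$. The first gives $V_0$. The two terms of $S_0-c\delta$ have different exponents and opposite signs, so the second gives both $S_0$ and $\delta$. The third then gives $k$. Thus the distributions of $V_0$, $\delta$, $k$, and $\pi T_0$ are globally identifiable from one measurement per patient. Nothing more is identifiable: in the variables $\pi T$ and $\pi I$, the model involves $\pi$ and $T_0$ only through their product.
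\end{example}

\begin{example}[Bioavailability and volume]
Consider $x'=-kx$ and $y=x/V$ with $x(0)=\varrho/(1+\varrho)$, where $k$, $V$, and $\varrho$ are log-normal. So the absorbed fraction of a unit dose is logit-normal (cf.~\cite{LA}). One individual reveals only $k$ and $1/y(0)=V+V/\varrho$. A monomial substitution that preserves the output must fix $k$ and must fix or exchange the terms $V$ and $V/\varrho$. Hence the only nontrivial one is
\[
(k,V,\varrho)\mapsto(k,V/\varrho,1/\varrho).
\]
By Theorem~\ref{thm:positive}, if $\Omega$ is unrestricted, then exactly two populations fit generic data. The substitution never takes a diagonal covariance to a diagonal one. So if the random effects are assumed independent, all parameters are globally identifiable.
\end{example}

\begin{thebibliography}{99}\small

\bibitem{AR} S.~Asmussen and L.~Rojas-Nandayapa. Asymptotics of sums of lognormal random variables with Gaussian copula. \emph{Statist. Probab. Lett.} 78, 2008.

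\bibitem{Assaad} O.~J. Assaad. Correlated Gaussian moments determine polynomials up to orthogonal equivalence. arXiv:2608.14475, 2026.

\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.

\bibitem{Browning} A.~P. Browning, C.~Drovandi, I.~W. Turner, A.~L. Jenner, and M.~J. Simpson. Efficient inference and identifiability analysis for differential equation models with random parameters. arXiv:2207.10267, 2022.

\bibitem{Cassidy} T.~Cassidy, S.~T. Johnston, M.~Plank, I.~Botha, J.~A. Flegg, R.~J. Murphy, and S.~Hamis. A nonparametric approach to practical identifiability of nonlinear mixed effects models. arXiv:2507.20288, 2025.

\bibitem{CdB} M.~Castro and R.~J. de~Boer. Testing structural identifiability by a simple scaling method. \emph{PLoS Comput. Biol.} 16, 2020.

\bibitem{Hasenauer} J.~Hasenauer, S.~Waldherr, M.~Doszczak, N.~Radde, P.~Scheurich, and F.~Allg\"ower. Identification of models of heterogeneous cell populations from population snapshot data. \emph{BMC Bioinformatics} 12:125, 2011.

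\bibitem{HOPY} H.~Hong, A.~Ovchinnikov, G.~Pogudin, and C.~Yap. Global identifiability of differential models. \emph{Comm. Pure Appl. Math.} 73, 2020.

\bibitem{J1} D.~L.~I. Janz\'en, M.~Jirstrand, M.~J. Chappell, and N.~D. Evans. Three novel approaches to structural identifiability analysis in mixed-effects models. \emph{Comput. Methods Programs Biomed.}, published online 2016.

\bibitem{J2} D.~L.~I. Janz\'en, M.~Jirstrand, M.~J. Chappell, and N.~D. Evans. Extending existing structural identifiability analysis methods to mixed-effects models. \emph{Math. Biosci.} 295:1--10, 2018.

\bibitem{Lav} M.~Lavielle. \emph{Mixed Effects Models for the Population Approach}. Chapman and Hall/CRC, 2014.

\bibitem{LA} M.~Lavielle and L.~Aarons. What do we mean by identifiability in mixed effects models? \emph{J. Pharmacokinet. Pharmacodyn.} 43, 2016.

\bibitem{allident} A.~Ovchinnikov, A.~Pillay, G.~Pogudin, and T.~Scanlon. Computing all identifiable functions of parameters for ODE models. arXiv:2004.07774, 2020.

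\bibitem{OPPS} A.~Ovchinnikov, A.~Pillay, G.~Pogudin, and T.~Scanlon. Multi-experiment parameter identifiability of ODEs and model theory. arXiv:2011.10868, 2020.

\bibitem{Sed} A.~Sedoglavic. A probabilistic algorithm to test local algebraic observability in polynomial time. \emph{J. Symbolic Comput.} 33, 2002.

\bibitem{Shivva} V.~Shivva, J.~Korell, I.~G. Tucker, and S.~B. Duffull. An approach for identifiability of population pharmacokinetic--pharmacodynamic models. \emph{CPT Pharmacometrics Syst. Pharmacol.} 2, 2013.

\bibitem{VM} A.~F. Villaverde and G.~Massonis. On testing structural identifiability by a simple scaling method: relying on scaling symmetries can be misleading. \emph{PLoS Comput. Biol.} 17, 2021.

\bibitem{Zeng} S.~Zeng, S.~Waldherr, C.~Ebenbauer, and F.~Allg\"ower. Ensemble observability of linear systems. arXiv:1507.01841, 2015.

\end{thebibliography}

\end{document}
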